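\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\def\ee{\mathrm{e}}

\title[Colorings without monochromatic $K_{2,t}$ or $K_{3,3}$]{Maximum number of edge colorings without monochromatic $K_{2,t}$ or $K_{3,3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An edge coloring of a graph is called $F$-free if no color class contains a copy of $F$. The Erd\H{o}s--Rothschild problem asks for $c_{r,F}(n)$, the maximum number of $F$-free $r$-colorings of a graph on $n$ vertices. We study it for $F=K_{2,t}$, which includes the four-cycle, and for $F=K_{3,3}$.

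For these graphs we show that $c_{r,F}(n)=r^{(1+o(1))\ex(n,F)}$ holds for $r=3$, as it does for $r=2$, and fails for every $r\geq4$. For four colors a blow-up of an extremal $K_{2,t}$-free graph is optimal in the exponent. In particular, $c_{4,C_4}(n)=84^{(\sqrt2/8+o(1))n^{3/2}}$. For $K_{3,3}$ we determine the exponent whenever $r$ is divisible by three.

The proofs combine the container method with sharp inequalities for the number of proper list edge colorings of a triangle-free graph.
\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$, and a coloring of the edges of a graph $G$ with $r$ colors is an \emph{$F$-free $r$-coloring} if all its color classes are $F$-free. Let $c_{r,F}(G)$ be the number of such colorings and put
\[c_{r,F}(n)=\max\{c_{r,F}(G)\colon G\text{ has $n$ vertices}\}.\]
The problem of determining this function goes back to Erd\H{o}s and Rothschild~\cite{Erdos74,Erdos92}, who raised it for cliques and also considered general $F$ (see~\cite{PSY}). In this paper we are concerned with bipartite graphs $F$ which contain a cycle.

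Let $\ex(n,F)$ be the largest number of edges in an $F$-free graph on $n$ vertices. Every coloring of such a graph is $F$-free, and a graph with an $F$-free $r$-coloring has at most $r\ex(n,F)$ edges. Hence
\begin{equation}\label{eq:trivial}
r^{\ex(n,F)}\leq c_{r,F}(n)\leq r^{r\ex(n,F)}.
\end{equation}
For most bipartite graphs the asymptotics of $\ex(n,F)$ are unknown. The classical exceptions are due to K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}, Erd\H{o}s, R\'enyi and S\'os~\cite{ERS}, Brown~\cite{Brown} and F\"uredi~\cite{FurediLower,FurediUpper}: for fixed $t\geq2$,
\begin{equation}\label{eq:turan}
\ex(n,K_{2,t})=\Big(\frac{\sqrt{t-1}}2+o(1)\Big)n^{3/2},\qquad
\ex(n,K_{3,3})=\Big(\frac12+o(1)\Big)n^{5/3}.
\end{equation}
For these graphs Yang~\cite{Yang1,Yang2} recently proved that there are $2^{(1+o(1))\ex(n,F)}$ labeled $F$-free graphs on $n$ vertices. A coloring is determined by $r-1$ of its classes, so his result gives
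\begin{equation}\label{eq:yang}
c_{r,F}(n)\leq 2^{(r-1+o(1))\ex(n,F)}.
\end{equation}
This settles the case $r=2$ in the exponent. To our knowledge, \eqref{eq:yang} is the best previous upper bound, and the exponent was not known for any $r\geq3$ and any bipartite $F$ containing a cycle.

Our first result solves the problem for three colors and shows that the lower bound in~\eqref{eq:trivial} is not sharp beyond this point. Here and below $r$ and $t$ are fixed and $n\to\infty$.

\begin{theorem}\label{thm:main3}
Let $r\geq2$ and let $F=K_{2,t}$ with $t\geq2$, or $F=K_{3,3}$. Then
\[c_{r,F}(n)=r^{(1+o(1))\ex(n,F)}\]
if and only if $r\in\{2,3\}$.
\end{theorem}

For four colors it pays to use a host graph with many copies of $F$. Take an extremal $F$-free graph on $n/2$ vertices and double each vertex, so that each edge becomes a four-cycle. Each of these cycles has $84$ proper $4$-colorings, and they can be combined freely. For $K_{2,t}$ this construction has the right exponent.

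\begin{theorem}\label{thm:main4}
For every $t\geq2$ we have
\[c_{4,K_{2,t}}(n)=84^{(\sqrt2/4+o(1))\ex(n,K_{2,t})}.\]
\end{theorem}

Thus the base is $84^{\sqrt2/4}\approx4.79$, where \eqref{eq:trivial} and \eqref{eq:yang} only place it between $4$ and $8$. For $K_{3,3}$ we obtain the answer for infinitely many $r$.

\begin{theorem}\label{thm:main33}
For every $r\geq2$ we have
\[c_{r,K_{3,3}}(n)\leq3^{(r/3+o(1))\ex(n,K_{3,3})},\]
and equality holds whenever $r$ is divisible by three.
\end{theorem}

For $K_{2,t}$ and an arbitrary number of colors we have the following bound. Together with the theorems above it improves \eqref{eq:yang} for every $r\geq3$.

\begin{proposition}\label{prop:general}
For all $r,t\geq2$ we have $c_{r,K_{2,t}}(n)\leq3^{(r/2+o(1))\ex(n,K_{2,t})}$.
\end{proposition}

\subsection{Related results}
Most work on the problem concerns cliques. Yuster~\cite{Yuster} confirmed the conjecture of Erd\H{o}s and Rothschild that $c_{2,K_3}(n)=2^{\lfloor n^2/4\rfloor}$ for large $n$. Alon, Balogh, Keevash and Sudakov~\cite{ABKS} proved that, for every clique and large $n$, the lower bound in~\eqref{eq:trivial} is exact for $r=2,3$ and exponentially far from the truth for $r\geq4$. Some cases with $r\geq4$ were solved by Pikhurko and Yilma~\cite{PY} and by Pikhurko and Staden~\cite{PS}.

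For an arbitrary $F$ and $r=2,3$ one has $c_{r,F}(n)=r^{\ex(n,F)+o(n^2)}$, a result which Lefmann, Person and Schacht~\cite{LPS} proved for uniform hypergraphs as well. When $F$ is bipartite the error term swallows the main term. Theorem~\ref{thm:main3} shows that the threshold between three and four colors found in~\cite{ABKS} is nevertheless the correct one for the graphs in~\eqref{eq:turan}.

Among bipartite graphs, forests have received the most attention. Hoppen, Kohayakawa and Lefmann treated matchings in~\cite{HKL1} and paths and stars in~\cite{HKL2}. The bounds for stars were improved by Colucci, Gy\H{o}ri and Methuku~\cite{CGM}.

\section{Outline of the proofs and counting theorems}\label{sec:outline}

From now on $F=K_{s,t}$, where $s=2\leq t$ or $s=t=3$. We write
\[d=n^{1-1/s},\qquad N=nd,\qquad \lambda=(t-s+1)^{1/s}.\]
Then $n^s=Nd^{s-1}$, and \eqref{eq:turan} says that $\lambda N=(2+o(1))\ex(n,F)$.

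We cover each color class by a container, in the sense of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}, and count the colorings which belong to a fixed $r$-tuple of containers. This way of counting colorings was used by H\`an and Jim\'enez for sum-free sets~\cite{HJ1} and for cliques~\cite{HJ2}. In those settings a container is hardly larger than an extremal example. Here this fails, because a pair of vertices with many common neighbors lies in too many copies of $F$. Following Yang~\cite{Yang1,Yang2}, we ignore the copies through such pairs while building the containers, and record the pairs by splitting the vertices of the host graph.

\begin{definition}\label{def:split}
Let $G$ be a graph on $n$ vertices and let $0<\eps\leq1$. Two distinct vertices are \emph{twins} if they have at least $\eps d$ common neighbors in $G$, and $T=T(G,\eps)$ is the graph formed by the pairs of twins. The \emph{classes at $u$} are the vertex sets of the components of $T[N_G(u)]$.

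The graph $G_T$ has a vertex $(u,Q)$ for each vertex $u$ and each class $Q$ at $u$. Each edge $uw$ of $G$ gives one edge of $G_T$, joining the vertices $(u,Q)$ and $(w,Q')$ with $w\in Q$ and $u\in Q'$. We identify the edge sets of $G$ and $G_T$, and for $\Gamma\subset G$ we write $\Gamma_T$ for the corresponding subgraph of $G_T$.
\end{definition}

As in~\cite{Yang1,Yang2}, a container is measured by its weight rather than by its number of edges. The \emph{weight} of a graph $B$ is
\[W_s(B)=\sum_{v\in V(B)}\deg_B(v)^{1-1/s}.\]
Deleting an edge decreases the weight, and by at most two.

\begin{theorem}\label{thm:container}
For all $\delta>0$ and $K\geq1$ there is an $\eps>0$ such that the following holds for large $n$. Let $G$ be a graph on $n$ vertices with $\Delta(G)\leq Kd$, and suppose that $T=T(G,\eps)$ satisfies $\Delta(T)\leq\ln n$. Then there is a family $\cC$ of subgraphs of $G$ such that
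\begin{enumerate}
\item $\ln|\cC|\leq\delta N$;
\item each $F$-free subgraph of $G$ lies in a member of $\cC$;
\item $W_s(\Gamma_T)\leq(\lambda+2\delta)N$ for all $\Gamma\in\cC$.
\end{enumerate}
\end{theorem}

For $s=2$ this is essentially contained in~\cite{Yang1,Yang2}. For $s=3$ Yang works in auxiliary bipartite graphs and combines the resulting counts by Shearer's inequality. We need containers in $G$ itself, so we prove both cases in Section~\ref{sec:facts}.

Apart from a negligible set of edges, $G_T$ turns out to be triangle-free and every $F$-free coloring of $G$ turns out to be a proper edge coloring of $G_T$. The containers prescribe the colors available at each edge. This leads to a list coloring problem, which carries all the interaction between the colors.

Let $B$ be a graph with a list $L(f)\subset[r]$ on each edge $f$. Let $Z(B,L)$ be the number of proper edge colorings of $B$ in which each edge receives a color from its list, and let $B_i$ be the subgraph formed by the edges $f$ with $i\in L(f)$. Our main tools are the following two bounds.

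\begin{theorem}\label{thm:few}
Let $b_2=2$, $b_3=3$ and $b_4=84^{\sqrt2/4}$. If $r\in\{2,3,4\}$ and $B$ is triangle-free, then
\[Z(B,L)\leq b_r^{\frac1{2r}\sum_{i\in[r]}W_2(B_i)}.\]
\end{theorem}

\begin{theorem}\label{thm:many}
If $r$ is arbitrary and $B$ is triangle-free, then
\[Z(B,L)\leq3^{\frac14\sum_{i\in[r]}W_2(B_i)}\qquad\text{and}\qquad Z(B,L)\leq3^{\frac16\sum_{i\in[r]}W_3(B_i)}.\]
\end{theorem}

With full lists, Theorem~\ref{thm:few} is tight for a single edge if $r=2,3$ and for a four-cycle if $r=4$. The second bound of Theorem~\ref{thm:many} is tight for a single edge with a list of size three. These examples are reflected in \eqref{eq:trivial} and in the following lower bounds, which we prove at the end of Section~\ref{sec:facts}.

\begin{proposition}\label{prop:lower}
For all $r,r'\geq2$ we have
\[c_{r,F}(n)\geq\big((r-1)^4+r-1\big)^{\ex(\lfloor n/2\rfloor,F)}\]
and $c_{r+r',F}(n)\geq\ee^{-o(N)}c_{r,F}(n)\,c_{r',F}(n)$.
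\end{proposition}

\section{Graph theoretic facts}\label{sec:facts}

We begin with two consequences of having an $F$-free coloring.

\begin{lemma}\label{lem:degree}
For all $r$ and $\delta>0$ there is a $K\geq1$ such that, for large $n$, in every $n$-vertex graph $G$ with an $F$-free $r$-coloring at most $\delta N$ edges meet a vertex of degree larger than $Kd$.
\end{lemma}
\begin{proof}
Each color class $H$ satisfies $\sum_x\binom{\deg_H(x)}s\leq(t-1)\binom ns$, and each vertex $x$ has degree at least $\deg_G(x)/r$ in some color. Summing over the vertices of degree larger than $Kd$, we get $\sum\deg_G(x)^s\leq Cn^s$ with $C=C(r,t)$. Thus $\sum\deg_G(x)\leq Cn^s/(Kd)^{s-1}\leq CN/K$.
\end{proof}

\begin{lemma}\label{lem:twins}
Fix $r$, $K\geq1$ and $\eps$. Let $G$ be an $n$-vertex graph with $\Delta(G)\leq Kd$, let $T=T(G,\eps)$, and let $\chi$ be an $F$-free $r$-coloring of $G$. Then
\begin{enumerate}
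\item $\Delta(T)=O(1)$;
\item there is a set $X$ of $O(Nn^{-1/6})$ edges such that $(G-X)_T$ is triangle-free and $\chi$ is a proper edge coloring of it.
\end{enumerate}
The implied constants depend only on $r$, $t$, $K$ and $\eps$.
\end{lemma}
\begin{proof}
We may assume that $n$ is large. Let $m=\lceil rsK/\eps\rceil$ and suppose that $w$ has $rm$ twins. Then for some color $i$ there are $m$ twins of $w$ with at least $\eps d/r$ neighbors of color $i$ in $N_G(w)$ each. These $m$ neighborhoods have total size at least $sKd$ and lie in a set of size at most $Kd$. So at least $Kd/m$ vertices belong to $s$ or more of them, and some $s$ of them share at least $Kd/m^{s+1}\geq t$ vertices. This is a monochromatic copy of $F$, and (1) follows.

Call two distinct vertices \emph{close} if their distance in $T$ is at most $r$. By (1), each vertex is close to $O(1)$ others. Call an ordered pair $(u,w)$ with $uw\in G$ \emph{bad} if $\chi(uw)=\chi(uw')$ for some neighbor $w'$ of $u$ close to $w$.

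To count the bad pairs, fix close vertices $w,w'$ and a color $i$, which can be done in $O(n)$ ways. Let $S$ be the common neighborhood of $w$ and $w'$ in color $i$. If $s=2$, then $|S|<t$, so there are $O(n)$ bad pairs. If $s=3$, then each vertex other than $w,w'$ has at most two neighbors of color $i$ in $S$. Hence the degrees in color $i$ of the vertices of $S$ sum to at most $4n$, and at most $4\sqrt n$ of these degrees exceed $\sqrt n$. Moreover, there are altogether at most $rn^{3/2}$ pairs $(u,w)$ for which $u$ has degree at most $\sqrt n$ in color $\chi(uw)$. So there are $O(n^{3/2})$ bad pairs. In both cases their number is $O(Nn^{-1/6})$.

Let $X$ consist of the edges which join close vertices, together with the edges which can be written as $uw$ so that $(u,w')$ is bad for some $w'$ equal or close to $w$. Then $|X|=O(Nn^{-1/6})$.

Suppose that a class $Q$ at $u$ has more than $r$ vertices. Each $w\in Q$ lies in a $T$-connected subset of $Q$ of size $r+1$. Its vertices are pairwise close, and two of them are joined to $u$ in the same color. Hence $uw\in X$. It follows that adjacent edges $uw,uw'$ of $(G-X)_T$ meet in a class of size at most $r$, so $w$ and $w'$ are close. Therefore $\chi(uw)\neq\chi(uw')$ and $ww'\notin G-X$, which proves (2).
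\end{proof}

\subsection*{Containers}
For a hypergraph $\cH$ let $\Delta_j(\cH)$ be the largest number of edges containing a given set of $j$ vertices. We use the container lemma of~\cite{BMS} in the following form.

\begin{lemma}[Section~3 of~\cite{BMSsurvey}]\label{lem:BMS}
Let $\cH$ be a non-empty $k$-uniform hypergraph on $v$ vertices, and let $b,m$ be positive integers with
\[\Delta_j(\cH)\leq\Big(\frac bv\Big)^{j-1}\frac{e(\cH)}m\qquad\text{for all }j\in[k].\]
Then there is a family of at most $\sum_{j\leq(k-1)b}\binom vj$ vertex sets, each of size at most $v-2^{-k(k+1)}m$, such that every independent set of $\cH$ lies in one of them.
\end{lemma}

The next lemma supplies the hypergraph. Its proof uses weighted versions of the counting arguments of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} and of F\"uredi~\cite{FurediUpper}; compare~\cite{Yang1,Yang2}.

\begin{lemma}\label{lem:supersat}
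For every $\delta>0$ there is a $\xi>0$ such that the following holds for all $K\geq1$, $0<\eps\leq1$ and $n\geq n_0(F,\delta,K,\eps)$. Let $G$ be an $n$-vertex graph with $\Delta(G)\leq Kd$, and let $T=T(G,\eps)$ satisfy $\Delta(T)\leq\ln n$. If $\Gamma\subset G$ and $W_s(\Gamma_T)\geq(\lambda+2\delta)N$, then there is a hypergraph $\cH$ on $E(\Gamma)$, whose edges are copies of $F$, with
\[e(\cH)\geq\xi n^s,\qquad\Delta_1(\cH)\leq2d^{s-1},\qquad\Delta_2(\cH)\leq4K\eps d^{s-1}.\]
\end{lemma}
\begin{proof}
In this proof, independence refers to $T$. Consider pairs $(A,U)$ of independent sets with $|A|=s$ and $|U|=t$ which are completely joined in $\Gamma$. Let $\cP$ be a maximal family of such pairs subject to the following conditions:
\begin{enumerate}
\item[(a)] each edge of $\Gamma$ lies in at most $\lceil d^{s-1}\rceil$ of the pairs;
\item[(b)] distinct pairs $(A,U),(A,U')\in\cP$ satisfy $|U\cap U'|\leq s-2$.
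\end{enumerate}
Let $\cH$ consist of the corresponding copies of $F$. Then $e(\cH)\geq|\cP|/2$, and the bound on $\Delta_1(\cH)$ follows from (a).

Two distinct edges lying in a pair $(A,U)$ have the form $ab,a'b'$ with $a,a'\in A$, and there are at most four ways to assign these roles to their ends. By (b), the pair is determined by $A$ and any $s-1$ vertices of $U$. If $a=a'$, then $b,b'$ are not twins, so there are at most $(\eps d)^{s-1}$ choices for $A$. Suppose that $a\neq a'$. For $s=2$ the pair is then determined. For $s=3$ there are at most $Kd$ choices for the third vertex of $A$. If $b=b'$ we also need a second vertex of $U$, and there are at most $\eps d$ choices for it because $a,a'$ are not twins. This gives the bound on $\Delta_2(\cH)$.

It remains to rule out $|\cP|\leq2\xi n^s$, where $\xi$ is small in terms of $\delta$ and $t$. Assume this inequality. Then at most $2st\xi N\leq\delta N/2$ edges attain the bound in (a). Deleting them leaves a graph $\Gamma'$ with
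\[W:=W_s(\Gamma'_T)\geq(\lambda+\delta)N.\]
Below, $A$ ranges over the independent $s$-sets. Let $N'(A)$ be the common neighborhood of $A$ in $\Gamma'$, let $\alpha(A)$ be the size of a largest independent subset $I$ of $N'(A)$, and let $h(A)$ be the number of pairs in $\cP$ with first entry $A$. By maximality, each $t$-subset of $I$ shares at least $s-1$ vertices with some $U$ such that $(A,U)\in\cP$. A given $(s-1)$-subset of $I$ lies in a proportion $\binom t{s-1}/\binom{|I|}{s-1}$ of the $t$-subsets. Hence
\begin{equation}\label{eq:alpha}
\binom{\alpha(A)}{s-1}\leq\binom t{s-1}^2h(A)\qquad\text{whenever }\alpha(A)\geq t.
\end{equation}

For $aw\in\Gamma'$ let $Q$ be the class at $a$ containing $w$, and put $y(a,w)=|Q\cap N_{\Gamma'}(a)|^{-1/s}$. For $aw\notin\Gamma'$ put $y(a,w)=0$. Further, let
\[Y(w)=\sum_ay(a,w)\qquad\text{and}\qquad\rho(A,w)=\prod_{a\in A}y(a,w).\]
Then $0\leq y\leq1$ and $\sum_wY(w)=W$. If $S\subset N'(A)$, then each component $C$ of $T[S]$ lies in a single class at every $a\in A$, so $\rho(A,w)\leq1/|C|$ for $w\in C$. Consequently
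\begin{equation}\label{eq:rho}
\sum_{w\in S}\rho(A,w)\leq\max\{|I|\colon I\subset S\text{ is independent}\}.
\end{equation}

Let $s=2$. By \eqref{eq:alpha} we have $\alpha(A)\leq t-1+t^2h(A)$. Expand $\sum_wY(w)^2$ into terms $y(a,w)y(a',w)$. Those in which $a,a'$ are equal or twins contribute at most $n(1+\ln n)Kd=o(n^2)$. By the Cauchy--Schwarz inequality and \eqref{eq:rho},
\[(\lambda+\delta)^2n^2\leq\frac{W^2}n\leq\sum_wY(w)^2\leq2\sum_A\alpha(A)+o(n^2)\leq\big(\lambda^2+4t^2\xi+o(1)\big)n^2.\]
This is a contradiction for small $\xi$.

Let $s=3$, so that $\lambda=1$. Write $z_+=\max\{z,0\}$. By \eqref{eq:alpha} we have $\alpha(A)(\alpha(A)-2)_+\leq18h(A)$. Put $P(v,u)=\sum_ay(a,v)y(a,u)$ and $\ell=2(1+\ln n)$. Choosing the vertices of an independent triple one at a time shows that
\[(P(v,u)-\ell)_+^3\leq6\sum_A\rho(A,v)\rho(A,u).\]
Let $V_v$ be the set of vertices other than $v$ and its twins. If $\rho(A,v)>0$, then $v\in N'(A)$ can be added to every independent subset of $N'(A)\cap V_v$. So \eqref{eq:rho} gives $\sum_{u\in V_v}\rho(A,u)\leq\alpha(A)-1$, and hence
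\[\sum_{u\in V_v}(P(v,u)-\ell)_+^3\leq Y(v)^3+R(v),\qquad R(v)=6\sum_A\rho(A,v)(\alpha(A)-2)_+.\]
Since $d=n^{2/3}$ and $P(v,u)\leq Kd$, H\"older's inequality yields
\[\sum_uP(v,u)\leq dY(v)+dR(v)^{1/3}+\ell n+\ell Kd.\]
By \eqref{eq:rho} we have $\sum_vR(v)\leq108|\cP|\leq216\xi n^3$, and therefore $\sum_vR(v)^{1/3}\leq6\xi^{1/3}nd$. Summing over $v$ we obtain
\[\frac{W^2}n\leq\sum_a\Big(\sum_uy(a,u)\Big)^2=\sum_{v,u}P(v,u)\leq dW+\big(6\xi^{1/3}+o(1)\big)nd^2.\]
With $\omega=W/N\geq1+\delta$ this reads $\omega^2-\omega\leq6\xi^{1/3}+o(1)$, again a contradiction for small $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:container}]
Let $k=st$, let $\xi$ be given by Lemma~\ref{lem:supersat}, and let $J=\lceil3\cdot2^{k(k+1)}K/\xi\rceil$. Choose $0<\tau<1/(2k)$ with $2k\tau\ln(\ee K/(2k\tau))\leq\delta/J$, and put $\eps=(\tau/K)^{k-1}/(2K)$.

Suppose that $\Gamma\subset G$ violates (3), and let $\cH$ be the hypergraph from Lemma~\ref{lem:supersat}. It has $v\leq KN$ vertices. With $b=\lceil\tau N\rceil$ and $m=\lfloor\xi N/2\rfloor$ we have $\Delta_1(\cH)\leq2d^{s-1}\leq e(\cH)/m$. For $2\leq j\leq k$ we have
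\[\Delta_j(\cH)\leq4K\eps d^{s-1}=\Big(\frac\tau K\Big)^{k-1}2d^{s-1}\leq\Big(\frac bv\Big)^{j-1}\frac{e(\cH)}m.\]
By Lemma~\ref{lem:BMS}, the $F$-free subgraphs of $\Gamma$ are covered by at most
\[\Big(\frac{\ee K}{2k\tau}\Big)^{2k\tau N}\leq\ee^{\delta N/J}\]
subgraphs of $\Gamma$, each with at most $e(\Gamma)-KN/J$ edges. Starting from $\{G\}$, replace every member violating (3) in this way. After at most $J$ rounds no such member is left.
\end{proof}

We close the section with the lower bounds. Placing matchings in a blow-up is the device used by Morris and Saxton~\cite{MS} to produce many $C_6$-free graphs.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $H$ be an extremal $F$-free graph on $\lfloor n/2\rfloor$ vertices. Replace each vertex by two vertices and each edge by a $K_{2,2}$, and add an isolated vertex if $n$ is odd. Color each $K_{2,2}$ properly, in one of $(r-1)^4+r-1$ ways. Then the two copies of a vertex of $H$ have no common neighbor in any color. So the projection to $H$ is injective on both sides of a monochromatic $K_{s,t}$. The images of the two sides are completely joined, hence disjoint, and form a copy of $F$ in $H$. Thus all these colorings are $F$-free.

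For the second bound let $G$ and $G'$ attain $c_{r,F}(n)$ and $c_{r',F}(n)$. Both have $O(N)$ edges. A random placement shows that they can be put on the same vertex set with $O(N^2/n^2)=o(N)$ common edges. Deleting these edges from $G'$ loses a factor of at most $\ee^{o(N)}$ in its number of $F$-free colorings. Now color $G$ and the rest of $G'$ from disjoint sets of colors.
\end{proof}

\section{Proofs of the counting bounds: Theorems~\ref{thm:few} and~\ref{thm:many}}

Throughout this section $\deg_i(v)$ and $N_i(v)$ denote the degree and the neighborhood of $v$ in $B_i$. We state three lemmas, deduce the two theorems from them, and prove the lemmas afterwards.

For a vertex $v$ and an edge $f$ at $v$, define a $0/1$ matrix $M=M_{v,f}$ as follows. Its rows are indexed by $L(f)$. Its columns are indexed by the assignments of list colors to the other edges at $v$, so there is a single column if $v$ has degree one. An entry is $1$ if the resulting colors at $v$ are pairwise distinct. Let $q(v,f)$ be the sum of the squares of the entries of $MM^{\top}$. Equivalently, it is the sum of the fourth powers of the singular values of $M$. Put
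\[q(v)=\max_{f\ni v}q(v,f)\qquad\text{and}\qquad w(v)=\sum_{i\in[r]}\sqrt{\deg_i(v)}.\]

\begin{lemma}\label{lem:product}
If $B$ is triangle-free and has no isolated vertices, then
\[Z(B,L)\leq\prod_vq(v)^{1/4}.\]
\end{lemma}

\begin{lemma}\label{lem:local}
Let $r\in\{2,3,4\}$ and $\theta_r=b_r^{2/r}$. Let $v$ be a non-isolated vertex such that, for every $j\geq1$, the lists of any $j$ edges at $v$ contain at least $j+1$ colors in total. Then $q(v)\leq\theta_r^{w(v)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Take a counterexample with as few edges as possible and with no isolated vertices. Suppose that the lists of some $j\geq1$ edges at a vertex contain at most $j$ colors in total. In a proper coloring the color of one of these edges is then determined by the others. Deleting it neither decreases $Z(B,L)$ nor increases the right-hand side, contrary to minimality. So Lemma~\ref{lem:local} applies to every vertex, and Lemma~\ref{lem:product} gives
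\[Z(B,L)\leq\prod_v\theta_r^{w(v)/4}=b_r^{\frac1{2r}\sum_iW_2(B_i)},\]
a contradiction.
\end{proof}

We prove Theorem~\ref{thm:many} by a deletion recurrence, as is done for the number of matchings in~\cite{Yang1}. The difficulty here is to find one edge which suits all colors at once, and for the sharp bound we find it by averaging. Let $(\beta,\gamma)$ be $(\frac12,\frac14\ln3)$ or $(\frac23,\frac16\ln3)$, and let $D_a=a^\beta-(a-1)^\beta$. For an edge $f=uv$ and a color $i\in L(f)$ define
\begin{align*}
x_i(f)&=\gamma\big(D_{\deg_i(u)}+D_{\deg_i(v)}\big),\\
y_i(u,v)&=(\deg_i(u)-1)^\beta+\sum_{u'\in N_i(u)\setminus\{v\}}D_{\deg_i(u')},\\
\eta_i(f)&=\exp\big(-\gamma y_i(u,v)-\gamma y_i(v,u)\big).
\end{align*}
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
\eta_i(f)\leq\tfrac12\big(\ee^{-2\gamma y_i(u,v)}+\ee^{-2\gamma y_i(v,u)}\big).
\end{equation}

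\begin{lemma}\label{lem:average}
Let $\beta=2/3$ and let $H$ be a component of $B_i$ with at least two edges and maximum degree at most $216$. Then
\[\sum_{f\in E(H)}\eta_i(f)\leq\frac83\sum_{f\in E(H)}x_i(f).\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $\Omega=\sum_i\sum_v\deg_i(v)^\beta$. We show that $Z(B,L)\leq\ee^{\gamma\Omega}$ by induction on the total size of the lists. We may assume that $B$ has an edge and that no list is empty.

To count the colorings in which $f=uv$ has color $i$, delete $f$ and remove $i$ from the lists of all edges at $u$ or $v$. The first operation decreases $\gamma\Omega$ by $\sum_{j\in L(f)}x_j(f)$. The second decreases it by $\gamma y_i(u,v)+\gamma y_i(v,u)$, because $u$ and $v$ have no common neighbor. By induction it therefore suffices to find an edge $f$ with
\begin{equation}\label{eq:goal}
\sum_{i\in L(f)}\eta_i(f)\leq\exp\Big(\sum_{i\in L(f)}x_i(f)\Big).
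\end{equation}

Let $\beta=1/2$. For every integer $k\geq0$ we have
\[\ee^{-2\gamma\sqrt k}\leq2\ee\gamma\big(\sqrt{k+1}-\sqrt k\big).\]
For $k=0,1$ this follows from $2\ee\gamma>1.493$. For $k\geq2$ it follows from $\ee^{-z}\leq1/(\ee z)$ and $1+\sqrt{3/2}<1.493^2$. Together with \eqref{eq:amgm} this gives $\eta_i(f)\leq\ee\,x_i(f)$. Since $\ee z\leq\ee^z$, every edge satisfies \eqref{eq:goal}.

Let $\beta=2/3$. Suppose first that $a=\deg_i(v)>216$ for some $i$ and $v$. Color $i$ is used at most once at $v$. So each coloring respects one of the $a$ list assignments obtained by keeping $i$ on exactly one edge at $v$. For each of them $\Omega$ drops by at least $a^{2/3}-1$. We have $\ln a\leq\gamma(a^{2/3}-1)$, since this holds at $a=216$ and from there on the right-hand side grows faster. Hence induction gives the bound.

We may thus assume that all $B_i$ have maximum degree at most $216$. Let $L'(f)$ be the set of $i\in L(f)$ for which $f$ is not a whole component of $B_i$. Summing Lemma~\ref{lem:average} over all colors and all components with at least two edges, we find an edge $f$ with
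\[\sum_{i\in L'(f)}\eta_i(f)\leq\frac83x,\qquad\text{where }x=\sum_{i\in L'(f)}x_i(f).\]
Each of the $\ell=|L(f)\setminus L'(f)|$ remaining colors has $\eta_i(f)=1$ and $x_i(f)=\frac13\ln3$. So \eqref{eq:goal} follows from
\[\ell+\tfrac83x\leq3^{\ell/3}\ee^x.\]
For integers $\ell\geq3$ this holds because $3^{\ell/3}\geq\ell\geq3$ and $\ee^x\geq1+x$. For $\ell\leq2$ use the tangent bound $\ee^z\geq\frac83(1+z-\ln\frac83)$ with $z=x+\frac\ell3\ln3$. It gives
\[3^{\ell/3}\ee^x\geq\tfrac83x+0.051+0.976\,\ell\geq\tfrac83x+\ell.\qedhere\]
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:product}, \ref{lem:local} and~\ref{lem:average}}
We write $\|\cdot\|_2$ for the square root of the sum of the squares of the entries of a matrix, or of the values of a function.

\begin{proof}[Proof of Lemma~\ref{lem:product}]
A minimal set of edges covering all vertices of $B$ is a spanning forest of stars, each with at least one edge. These stars are induced, since $B$ is triangle-free. For a star $S$ and an assignment of list colors to the edges leaving $S$, let $\psi_S$ count the assignments of list colors to the edges of $S$ which make the coloring proper at all vertices of $S$. Then $Z(B,L)=\sum\prod_S\psi_S$, where the sum is over all assignments to the edges between different stars. Each variable occurs in exactly two factors. The generalized Cauchy--Schwarz inequality (see~\cite{Finner}) states that in this situation
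\[\sum\prod_S\psi_S\leq\prod_S\|\psi_S\|_2.\]

Let $S$ have center $v$, leaves $u_1,\dots,u_k$ and edges $f_j=vu_j$. Write $M=M_{v,f_1}$ and $M_j=M_{u_j,f_j}$. View $M$ as a function of the colors of all edges at $v$. Then $\psi_S$ is obtained from it by applying $M_j^\top$ in the coordinate $f_j$, for $j=1,\dots,k$ in turn. After the first step the squared norm is
\[\|M_1^\top M\|_2^2=\operatorname{tr}(M_1M_1^\top MM^\top)\leq\|M_1M_1^\top\|_2\|MM^\top\|_2\leq\sqrt{q(u_1)q(v)}.\]
Step $j\geq2$ multiplies the norm by at most the largest singular value of $M_j$, which is at most $q(u_j)^{1/4}$. Hence $\|\psi_S\|_2\leq\prod_{u\in V(S)}q(u)^{1/4}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We have $\theta_2=2$, $\theta_3=3^{2/3}=2.0800\ldots$ and $\theta_4=84^{\sqrt2/8}=2.1886\ldots$. By assumption, $v$ has degree at most $r-1$ and all lists at $v$ have size at least two.

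\emph{Degree one.} If the list has size $\ell\leq r$, then $q(v)=\ell^2$ and $w(v)=\ell$. The claim follows from $4=\theta_2^2$, $9=\theta_3^3$ and $16\leq\theta_4^4$.

\emph{Degree two.} Let the lists be $L_1,L_2$ with $|L_1|\geq|L_2|$. The two matrices at $v$ are transposes of each other, so
\[q(v)=\sum_{i,j\in L_2}|L_1\setminus\{i,j\}|^2,\qquad w(v)=|L_1|+|L_2|-(2-\sqrt2)|L_1\cap L_2|.\]
The union of the lists has size three or four. The table gives all possible triples $(|L_1|,|L_2|,|L_1\cap L_2|)$. Those in the left half have a union of size three and require $r\geq3$. Those in the right half require $r=4$.
\[
\begin{array}{c|c|c||c|c|c}
\text{triple}&q(v)&\theta_3^{w(v)}\geq&\text{triple}&q(v)&\theta_4^{w(v)}\geq\\\hline
(3,3,3)&18&22&(4,4,4)&84&84\\
(3,2,2)&10&16&(4,3,3)&51&60\\
(2,2,1)&7&12&(4,2,2)&26&43\\
&&&(3,3,2)&35&43\\
&&&(3,2,1)&21&31\\
&&&(2,2,0)&16&22
\end{array}
\]
For $(4,4,4)$ we have $w(v)=4\sqrt2$, so equality holds exactly.

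\emph{Degree three.} Now $r=4$ and $1\leq\deg_i(v)\leq3$ for all four colors. Let $\sigma=\sum_i\deg_i(v)$ be the total size of the three lists. By concavity, for given $\sigma$ the value $w(v)$ is smallest when at most one $\deg_i(v)$ equals two. This gives the following bounds.
\begin{equation}\label{eq:sigma}
\begin{array}{c|ccccccc}
\sigma&12&11&10&9&8&7&6\\\hline
\theta_4^{w(v)}\geq&227&177&128&99&72&56&40
\end{array}
\end{equation}
Fix an edge $f$ at $v$ and let $\ell=|L(f)|$. Let $L_1,L_2$ be the other two lists, with $|L_1|\geq|L_2|$, and let $P=M_{v,f}M_{v,f}^\top$. The entry $P_{ij}$ counts the pairs of distinct colors in $L_1\times L_2$ which avoid $i$ and $j$. Thus $P_{ij}\leq2$ for $i\neq j$, and $P_{ii}\leq2|L_2\setminus\{i\}|$. It follows that
\[q(v,f)\leq4\ell(\ell-1)+\begin{cases}36\ell&\text{if }|L_2|=4,\\16\ell+20&\text{if }|L_2|=3,\\16\ell&\text{if }|L_2|=2.\end{cases}\]
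There are $p=|L_1||L_2|-|L_1\cap L_2|$ pairs of distinct colors in $L_1\times L_2$, and each is counted in at most two diagonal and two off-diagonal entries of $P$. So we also have $q(v,f)\leq2p(\max_iP_{ii}+2)$. For $(|L_1|,|L_2|)=(3,3),(4,2),(3,2),(2,2)$ we have $p\leq7,6,5,4$, and this bound is at most $112,72,60,48$, respectively. Combining the two estimates gives the following upper bounds on $q(v,f)$.
\[
\begin{array}{c|cccccc}
(|L_1|,|L_2|)&(4,4)&(4,3)&(3,3)&(4,2)&(3,2)&(2,2)\\\hline
\ell=4&192&132&112&72&60&48\\
\ell=3&132&92&92&72&60&48\\
\ell=2&80&60&60&40&40&40
\end{array}
\]
Each entry is at most the value in \eqref{eq:sigma} for $\sigma=\ell+|L_1|+|L_2|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
All degrees and neighborhoods are taken in $H$. Put
\[g(a,b)=3^{-\frac13\left((a-1)^{2/3}+(a-1)D_b\right)}.\]
Positive numbers $z_1,\dots,z_a$ satisfy $\sum_j\prod_{k\neq j}z_k\leq\sum_kz_k^{a-1}$. This is trivial for $a=1$ and otherwise follows from the inequality of arithmetic and geometric means. We apply it at a vertex $u$ to the numbers $\exp(-2\gamma D_{\deg(v)})$, $v\in N(u)$, and get
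\[\sum_{v\in N(u)}\ee^{-2\gamma y_i(u,v)}\leq\sum_{v\in N(u)}g(\deg(u),\deg(v)).\]
Let $\mu=\frac{16}3\gamma=\frac89\ln3$ and $E(a,b)=g(a,b)-\mu D_a$. No edge of $H$ joins two vertices of degree one. In view of \eqref{eq:amgm}, it therefore suffices to show that
\begin{equation}\label{eq:E}
E(a,b)+E(b,a)\leq0\qquad\text{for }1\leq a\leq b\leq216,\quad b\geq2.
\end{equation}

The sequence $D_a$ is decreasing and $D_a\geq\frac23a^{-1/3}$, so $D_a\geq\frac19$ for $a\leq216$. The function $g(a,b)$ decreases in $a$ and does not decrease in $b$. Evaluating at the ends of the ranges gives the following table.
\[
\begin{array}{c|ccccccc}
a&1&2&3&4&5\text{--}7&8\text{--}27&28\text{--}216\\\hline
\mu D_a\geq&.976&.573&.481&.429&.348&.217&.108\\
g(a,2)\leq&1&.560&.364&.245&.169&.059&.001\\
g(a,3)\leq&1&.579&.390&.272&.194&.075&.001\\
g(a,216)\leq&1&.666&.516&.414&.338&.197&.013
\end{array}
\]
If $a\geq4$, then both terms in \eqref{eq:E} are negative. If $a=3$, then $E(a,b)\leq0.035$ and $E(b,a)\leq-0.091$. If $a\leq2$ and $b\geq3$, then $E(a,b)\leq0.093$ and $E(b,a)\leq-0.107$. Further, $E(2,2)<0$. Finally, $g(2,1)=3^{-2/3}<0.481$, so $E(1,2)+E(2,1)\leq0.024-0.092<0$. This proves \eqref{eq:E}.
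\end{proof}

\section{Asymptotic results}

We now derive the results stated in the introduction from Theorems~\ref{thm:container}, \ref{thm:few} and~\ref{thm:many}. The link between them is the following reduction.

\begin{lemma}\label{lem:reduction}
For all $r\geq2$, $\zeta>0$ and large $n$ there is a triangle-free graph $B$ with lists $L(f)\subset[r]$ such that
\[c_{r,F}(n)\leq\ee^{\zeta N}Z(B,L)\qquad\text{and}\qquad W_s(B_i)\leq(\lambda+\zeta)N\quad\text{for all }i\in[r].\]
\end{lemma}
\begin{proof}
Let $\delta=\zeta/(3r)$. Take $K$ from Lemma~\ref{lem:degree} and then $\eps$ from Theorem~\ref{thm:container}. Deleting at most $\delta N$ edges from a graph attaining $c_{r,F}(n)$ gives a graph $G$ with $\Delta(G)\leq Kd$ and $c_{r,F}(n)\leq r^{\delta N}c_{r,F}(G)$. By Lemma~\ref{lem:twins}(1), the graph $T=T(G,\eps)$ has maximum degree at most $\ln n$. So Theorem~\ref{thm:container} provides a family $\cC$.

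To each $F$-free coloring $\chi$ of $G$ assign the set $X$ from Lemma~\ref{lem:twins}(2), the restriction of $\chi$ to $X$, and containers $\Gamma_1,\dots,\Gamma_r\in\cC$ with $\chi^{-1}(i)\subset\Gamma_i$. Since $|X|\ln n=o(N)$, these data take at most $\ee^{(r\delta+o(1))N}$ values.

Fix the most frequent value. Let $B=(G-X)_T$ and $L(f)=\{i\colon f\in\Gamma_i\}$. Then $B$ is triangle-free, and $B_i\subset(\Gamma_i)_T$ has weight at most $(\lambda+2\delta)N$. Each $\chi$ with the given data is determined by its restriction to $B$, which is a proper coloring from the lists. Hence $c_{r,F}(n)\leq r^{\delta N}\ee^{(r\delta+o(1))N}Z(B,L)$, as required.
\end{proof}

Letting $\zeta$ tend to zero slowly, we obtain $B$ and $L$ with
\begin{equation}\label{eq:final}
c_{r,F}(n)\leq\ee^{o(N)}Z(B,L)\quad\text{and}\quad\sum_{i\in[r]}W_s(B_i)\leq(2r+o(1))\ex(n,F).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main3} and Theorem~\ref{thm:main4}]
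Since $W_2\leq W_s$, Theorem~\ref{thm:few} and \eqref{eq:final} give
\[c_{r,F}(n)\leq b_r^{(1+o(1))\ex(n,F)}\qquad\text{for }r\in\{2,3,4\}.\]
For $r=2,3$ this matches \eqref{eq:trivial}. By \eqref{eq:turan} and Proposition~\ref{prop:lower} we also have
\[c_{r,F}(n)\geq\big((r-1)^4+r-1\big)^{(2^{-(2-1/s)}+o(1))\ex(n,F)}.\]
For $r=4$ and $s=2$ this completes the proof of Theorem~\ref{thm:main4}.

As $2^{2-1/s}\leq2^{5/3}<3.18$, the rest of Theorem~\ref{thm:main3} follows once we know that $(r-1)^4+r-1>r^{3.18}$ for $r\geq4$. For $r=4$ we have $4^{3.18}<83$. For $r\geq5$ the ratio $(r-1)^4/r^{3.18}$ is increasing, and $5^{3.18}<168<4^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main33} and Proposition~\ref{prop:general}]
The two upper bounds follow from \eqref{eq:final} and the two inequalities of Theorem~\ref{thm:many}. If $r$ is divisible by three, then repeated use of Proposition~\ref{prop:lower}, together with \eqref{eq:trivial}, gives
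\[c_{r,F}(n)\geq\ee^{-o(N)}c_{3,F}(n)^{r/3}\geq3^{(r/3-o(1))\ex(n,F)}.\qedhere\]
\end{proof}

\section{Concluding remarks}

The exponent remains undetermined for $K_{2,t}$ with $r\geq5$, and for $K_{3,3}$ with $r\geq4$ not divisible by three. In the first of these cases doubling the vertices is no longer optimal. The graph $K_{3,3}$ has $27480$ proper edge colorings with five colors, so tripling the vertices of an extremal $K_{2,t}$-free graph gives the base $27480^{1/\sqrt{27}}\approx7.150$, while doubling gives $260^{1/\sqrt8}\approx7.142$. Lemma~\ref{lem:reduction} holds for every $r$, so Theorem~\ref{thm:few} with $b_5=27480^{1/\sqrt{27}}$, if true, would settle the case of five colors.

For $K_{3,3}$ and four colors our results place the base between $84^{2^{-5/3}}\approx4.04$ and $3^{4/3}\approx4.33$. Here the list inequality cannot be improved, as a matching with lists of size three shows. Lowering the upper bound would require information on how different containers can overlap.

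It would also be interesting to have exact results. When $q$ is a large prime power and $n=q^2+q+1$, is $c_{r,C_4}(n)=r^{\ex(n,C_4)}$ for $r=2,3$?

\end{document}
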